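\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\V}{\mathcal{V}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\db}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\cc}[1]{[\![#1]\!]}
\newcommand{\ii}[1]{\langle\!\langle#1\rangle\!\rangle}

\title[Double Courant--Dorfman algebras and double PVAs]{A short proof of the
equivalence between double Courant--Dorfman algebras and double Poisson vertex
algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez-C\'onsul, Fern\'andez and Heluani showed that double
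Courant--Dorfman algebras correspond bijectively to the graded double Poisson
vertex algebras of degree $-1$ that are freely generated in weights $0$
and~$1$. We give a short, self-contained proof. The double $\lambda$-bracket
is constructed in one step, as a skew-adjoint form over a ring of differential
operators. Its Jacobi identity is reduced by cyclic symmetry to three elements
of weight $1$ and to $\lambda=0$, where it is exactly the last two axioms of a
double Courant--Dorfman algebra.

\smallskip
\noindent\textbf{Keywords:} Double Courant--Dorfman algebras, double Poisson
vertex algebras, differential operators, skew-adjoint forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $\V$ be an associative algebra with a derivation $\partial$. Building on
Van den Bergh's double Poisson algebras~\cite{VdB08}, De Sole, Kac and
Valeri~\cite{DSKV15} introduced double Poisson vertex algebra (double PVA)
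structures on $\V$, as a framework for Hamiltonian PDEs with noncommuting
unknowns. Such a structure is a bracket $\db{u_\lambda v}$ with values in
$(\V\otimes\V)[\lambda]$. If $\V$ is $\mathbb N$-graded and the bracket has
weight $-1$, then $A=\V_0$ is an algebra, $E=\V_1$ is an $A$-bimodule, and
\begin{equation}\label{eq:main}
\db{e_\lambda f}=\cc{e,f}+\lambda\ii{e,f}\qquad(e,f\in E),
\end{equation}
with $\cc{e,f}\in E\otimes A\oplus A\otimes E$ and $\ii{e,f}\in A\otimes A$.
\'Alvarez-C\'onsul, Fern\'andez and Heluani axiomatized these two operations
under the name of double Courant--Dorfman algebra. Their main
theorem~\cite[Theorem~8.1]{AFH23} says that every such algebra comes from a
unique double PVA freely generated in weights $0$ and $1$. The purpose of this
paper is to give a simpler proof of that theorem (Theorem~\ref{thm:main}).

\subsection{}
The commutative prototype relates Poisson vertex algebras to Courant
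algebroids and to Roytenberg's Courant--Dorfman algebras~\cite{Roy09}; see
\cite{Yam05,Hel09,EZ11}. Yamskulna~\cite{Yam05} proceeds in three stages: a
vertex Lie algebra is built from a $1$-truncated conformal algebra in the
sense of~\cite{GMS04}, its symmetric algebra is formed, and a quotient is
taken. In the noncommutative setting, Bozec, Fairon and Moreau~\cite{BFM23}
have a related construction, of a double PVA on the jet algebra of a double
Poisson algebra.

In~\cite[\S8]{AFH23}, the two directions of the theorem are obtained by
separate expansions. In the harder one, the bracket is prescribed on
$A\oplus E$, and the Jacobi identity is checked on four kinds of triples of
generators, using auxiliary identities derived beforehand from the
axioms~\cite[Lemma~6.3]{AFH23}. That the bracket extends consistently to $\V$,
and that it is enough to test generators, is stated there without details.

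\subsection{}
Our proof includes these last two points and needs none of the auxiliary
identities. It rests on two observations.

The first is that $(\V\otimes\V)[\lambda]$ is a ring of differential
operators, in which skewsymmetry means skew-adjointness. The axioms in the
first argument of the bracket are then the adjoints of those in the second.
Since the left and right radicals of a skew-adjoint form coincide, the bracket
extends from $A\oplus E$ to $\V$ in both arguments at once.

The second concerns the Jacobiator $J$. On three elements of $E$ it has the
form $J_0+\mu J_1+\lambda K$, and the equations $J_0=0$ and $J_1=0$ are two of
the axioms. The coefficient $K$ never has to be computed: a cyclic permutation
of the arguments turns $\lambda$ into $\mu$, so $\lambda K$ is also a multiple
of $\mu$, and hence is zero. Elements of $A$ need no separate calculation
either, because $J(u,v,\partial a)$ determines $J(u,v,a)$.

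\subsection{}
The tools are familiar ones. Viewing a $\lambda$-bracket as the symbol of a
skew-adjoint operator is standard in the Hamiltonian formalism; see the Master
Formulas of~\cite{BDSK09,DSKV15} for algebras of differential functions. The
properties of $J$ in Lemma~\ref{lem:J} are known
from~\cite[Lemma~3.4]{DSKV15}, which adapts~\cite[Proposition~2.3.1]{VdB08}
and is generalized in~\cite[Proposition~3.6]{TZ26}. We prove them again, so
that the argument depends on no outside result. Imposing the Jacobi identity
only at $\lambda=0$ is already a feature of the definition of $1$-truncated
conformal algebras in~\cite{GMS04}.

\section{Notation and conventions}

We work over a field $\kk$ of any characteristic. Algebras are associative and
unital. A \emph{differential algebra} is an algebra $\V$ with a derivation
$\partial$. It is \emph{graded} if the algebra has an $\mathbb N$-grading,
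called weight, for which $\partial$ has weight $1$. The variables $\lambda$
and $\mu$ have weight $1$.

The derivation $\partial$ acts on $\V^{\otimes n}$ as
$\partial_1+\dots+\partial_n$, where $\partial_i$ differentiates the $i$-th
factor. Tensor powers carry the outer bimodule structure
$u(p\otimes\dots\otimes q)v=up\otimes\dots\otimes qv$. We also write
\begin{gather*}
u*(p\otimes q)*v=pv\otimes uq,\qquad (p\otimes r)\otimes_1q=p\otimes q\otimes r,\\
(p\otimes q)^\sigma=q\otimes p,\qquad \tau(p\otimes q\otimes r)=r\otimes p\otimes q.
\end{gather*}
Summation indices are omitted, so that a typical element of
$(\V\otimes\V)[\lambda]$ is $\sum\lambda^n\,p\otimes q$.

\section{Basics on differential algebras}

\subsection{Differential operators}
Let $\V$ be a differential algebra. Give $\V\otimes\V$ the product
$(u\otimes v)\circ(p\otimes q)=up\otimes qv$ of the enveloping algebra. Then
$\partial$ is a derivation of it, and $\sigma$ is an anti-automorphism
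commuting with $\partial$. Let $\DD=\bigoplus_{n\geq0}(\V\otimes\V)D^n$ be the
ring of differential operators over this algebra, in which
\[
D\circ t-t\circ D=\partial t\qquad(t\in\V\otimes\V).
\]
This relation shows that $t^\dagger=t^\sigma$ and $D^\dagger=-D$ define an
anti-involution of $\DD$, the \emph{adjoint}. We identify the operator $tD^n$
with its symbol $\lambda^nt$, so that $\DD=(\V\otimes\V)[\lambda]$. For
$P=\sum\lambda^n\,p\otimes q$, we then have
\begin{equation}\label{eq:D}
\begin{gathered}
(u\otimes v)\circ P=uPv,\qquad D\circ P=(\lambda+\partial)P,\qquad
P\circ D=\lambda P,\\
P^\dagger=\sum(-\lambda-\partial)^n(q\otimes p),\\
P\circ(v\otimes1)=\sum p\,\big((\lambda+\partial)^nv\big)\otimes q,\qquad
P\circ(1\otimes u)=\sum p\otimes\big((\lambda+\partial)^nu\big)\,q.
\end{gathered}
\end{equation}
The last three expressions are customarily written
$P(-\lambda-\partial)^\sigma$, $P(\lambda+\partial)_\to*v$ and
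$(e^{\partial\partial_\lambda}u)*P$, respectively.

A left $\DD$-module is a $\V$-bimodule $M$ with an operator $D$ such that
$D(umv)=(\partial u)mv+u(Dm)v+um(\partial v)$. A \emph{$D$-derivation} is a
derivation $\delta\colon\V\to M$ with $\delta\partial=D\delta$. Its kernel is
a differential subalgebra of $\V$.

\subsection{Free generation in weights $0$ and $1$}
A \emph{triple} $(A,E,\partial)$ consists of an algebra $A$, an $A$-bimodule
$E$ and a derivation $\partial\colon A\to E$. We put $G=A\oplus E$, and always
use the letters $a,b$ for elements of $A$, the letters $e,f,g$ for elements of
$E$, and $x,y$ for elements of $G$. The product $xy$ is defined when $x$ or
$y$ lies in $A$.

Consider the tensor algebra of $\kk[T]\otimes G$, with product denoted by a
dot, and with the derivation that extends multiplication by $T$. Let
$\V(A,E,\partial)$ be its quotient by the differential ideal generated by
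\begin{equation}\label{eq:rel}
1_A-1,\qquad x\cdot y-xy\quad(x\in A\text{ or }y\in A),\qquad Ta-\partial a.
\end{equation}
This is a graded differential algebra, with $T^na$ of weight $n$ and $T^ne$ of
weight $n+1$. Any linear map from $G$ to a differential algebra that respects
the relations~\eqref{eq:rel} extends uniquely to a morphism defined on
$\V(A,E,\partial)$. As in~\cite[\S8.2]{AFH23}, a graded differential algebra
$\V$ is \emph{freely generated in weights $0$ and $1$} if the canonical map
$\V(\V_0,\V_1,\partial)\to\V$ is an isomorphism.

If $\V_0=A$, $\V_1=E$ and $M$ is a $\DD$-module, we call a linear map
$\delta\colon G\to M$ a \emph{truncated $D$-derivation} when
\[
\delta(xy)=x\,\delta(y)+\delta(x)\,y\quad(x\in A\text{ or }y\in A),\qquad
\delta(\partial a)=D\,\delta(a).
\]

\begin{lemma}\label{lem:free}
Let $\V=\V(A,E,\partial)$. Then $\V_0=A$ and $\V_1=E$, and every truncated
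$D$-derivation $\delta\colon G\to M$ extends to a $D$-derivation $\V\to M$.
\end{lemma}

\begin{proof}
The relations~\eqref{eq:rel} reduce any monomial of weight at most $1$ to an
element of $G$, so $G\to\V_0\oplus\V_1$ is surjective. Setting $E^2=0$ and
$\partial E=0$ makes $G$ a differential algebra, and the resulting morphism
$\V\to G$ is a left inverse. This proves the first claim.

Next, $\V\oplus M$ is a differential algebra with $M^2=0$ and derivation
$(\partial,D)$. The map $x\mapsto(x,\delta x)$ respects~\eqref{eq:rel}, so it
extends to a morphism $\V\to\V\oplus M$. Its first component is the identity,
and therefore its second component is a $D$-derivation.
\end{proof}

\section{Double Poisson vertex algebras}

\begin{definition}[{\cite{DSKV15}; see also \cite[\S5]{AFH23}}]
A \emph{skewsymmetric double $\lambda$-bracket} on a differential algebra $\V$
is a linear map $\V\otimes\V\to(\V\otimes\V)[\lambda]$ such that
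\begin{subequations}\label{eq:B}
\begin{align}
\db{u_\lambda v}&=-\db{v_{-\lambda-\partial}u}^\sigma,\label{eq:Bskew}\\
\db{u_\lambda\partial v}&=(\lambda+\partial)\db{u_\lambda v},\label{eq:Bd2}\\
\db{u_\lambda vw}&=v\db{u_\lambda w}+\db{u_\lambda v}w,\label{eq:Bl2}\\
\db{\partial u_\lambda v}&=-\lambda\db{u_\lambda v},\label{eq:Bd1}\\
\db{uv_\lambda w}&=\db{u_{\lambda+\partial}w}_\to*v
+(e^{\partial\partial_\lambda}u)*\db{v_\lambda w}.\label{eq:Bl1}
\end{align}
\end{subequations}
Its \emph{Jacobiator} is
\[
J(u,v,w)=\db{u_\lambda\db{v_\mu w}}_L-\db{v_\mu\db{u_\lambda w}}_R
-\db{\db{u_\lambda v}_{\lambda+\mu}w}_L\in\V^{\otimes3}[\lambda,\mu],
\]
where
\begin{gather*}
\db{u_\lambda(p\otimes q)}_L=\db{u_\lambda p}\otimes q,\qquad
\db{v_\mu(p\otimes q)}_R=p\otimes\db{v_\mu q},\\
\db{(p\otimes q)_{\lambda+\mu}w}_L
=\sum r\otimes(\lambda+\mu+\partial)^mq\otimes s
\quad\text{if}\quad\db{p_\lambda w}=\sum\lambda^m\,r\otimes s.
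\end{gather*}
If $J=0$, then $\V$ is a \emph{double PVA}. It is \emph{graded of degree $-1$}
if $\V$ is graded and the bracket has weight $-1$.
\end{definition}

\begin{lemma}\label{lem:adj}
A linear map $\V\otimes\V\to\DD$ satisfies~\eqref{eq:B} if and only if
$\db{u_\lambda v}=-\db{v_\lambda u}^\dagger$ and $\db{u_\lambda-}$ is a
$D$-derivation, for all $u,v\in\V$.
\end{lemma}

\begin{proof}
By~\eqref{eq:D}, these conditions are \eqref{eq:Bskew}--\eqref{eq:Bl2}. Taking
adjoints in \eqref{eq:Bd2} and~\eqref{eq:Bl2} gives
\begin{gather*}
\db{\partial u_\lambda v}=-\db{u_\lambda v}\circ D,\\
\db{uv_\lambda w}=\db{u_\lambda w}\circ(v\otimes1)
+\db{v_\lambda w}\circ(1\otimes u),
\end{gather*}
which are \eqref{eq:Bd1} and~\eqref{eq:Bl1}.
\end{proof}

We regard $\V^{\otimes3}[\lambda,\mu]$ as a $\DD$-module, with $D$ acting as
$\lambda+\mu+\partial$. On this space, put $\nu=-\lambda-\mu-\partial$ and
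\[
\rho(\lambda^i\mu^j\,t)=\mu^i\nu^j\,\tau(t)\qquad(t\in\V^{\otimes3}).
\]
Then $\rho\lambda=\mu\rho$, $\rho\mu=\nu\rho$ and $\rho\partial=\partial\rho$.
Hence $\rho\nu=\lambda\rho$ and $\rho^3=\Id$.

\begin{lemma}\label{lem:J}
For any skewsymmetric double $\lambda$-bracket and all $u,v,w\in\V$:
\begin{enumerate}
\item[\textup{(i)}] $J(u,v,-)$ is a $D$-derivation;
\item[\textup{(ii)}] $J(u,v,w)=\rho\,J(v,w,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $X=\db{u_\lambda-}$ and $Y=\db{v_\mu-}$. The first two terms of
$J(u,v,-)$ are $(X\otimes\Id)Y$ and $(\Id\otimes Y)X$. If $\Phi$ is either of
them, then $\Phi\partial=D\Phi$ by~\eqref{eq:Bd2}, and \eqref{eq:Bl2} gives
\[
\Phi(wz)-w\,\Phi(z)-\Phi(w)\,z=(Xw)'\otimes(Xw)''(Yz)'\otimes(Yz)'',
\]
where the primes denote tensor factors. The right-hand side is the same in
both cases, so the difference of the two terms is a $D$-derivation. The third
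term is a $\kk[\lambda]$-linear combination of maps
$w\mapsto\db{(p\otimes q)_{\lambda+\mu}w}_L$. Each of these is the
$D$-derivation $\db{p_\lambda-}$ followed by the $\DD$-linear map
$P\mapsto P\cdot(1\otimes q\otimes1)$, and so is a $D$-derivation.

(ii) Put $S(u,v,w)=\db{u_\lambda\db{v_\mu w}}_L$. Since $\rho^3=\Id$, it is
enough to show that
\begin{equation}\label{eq:cyc}
J(u,v,w)=S(u,v,w)+\rho\,S(v,w,u)+\rho^2S(w,u,v).
\end{equation}
Write $\db{u_\lambda w}=\sum\lambda^n\,p\otimes q$, so that
$\db{w_\mu u}=-\sum(-\mu-\partial)^n(q\otimes p)$. By~\eqref{eq:Bd2},
$S(v,w,u)=-\sum\nu^n(\db{v_\lambda q}\otimes p)$. Therefore
\[
\rho\,S(v,w,u)=-\sum\lambda^n\,p\otimes\db{v_\mu q}
=-\db{v_\mu\db{u_\lambda w}}_R.
\]
For the last term, write instead $\db{u_\lambda v}=\sum\lambda^n\,p\otimes q$,
and $\db{p_\lambda w}=\sum\lambda^m\,r\otimes s$. By~\eqref{eq:Bskew} and the
identity $-\lambda-\partial_1-\partial_2=\mu+\nu+\partial_3$,
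\[
S(w,u,v)=-\sum\mu^n(\mu+\nu+\partial_3)^m(s\otimes r\otimes q).
\]
The map $\rho^2$ turns $\mu$ into $\lambda$, $\nu$ into $\mu$, and
$s\otimes r\otimes q$ into $r\otimes q\otimes s$. Thus
\[
\rho^2S(w,u,v)=-\sum\lambda^n\,r\otimes(\lambda+\mu+\partial)^mq\otimes s
=-\db{\db{u_\lambda v}_{\lambda+\mu}w}_L,
\]
which proves~\eqref{eq:cyc}.
\end{proof}

\section{Double Courant--Dorfman algebras}

Fix a triple $(A,E,\partial)$ and two linear maps
\[
\ii{-,-}\colon E\otimes E\to A\otimes A,\qquad
\cc{-,-}\colon E\otimes E\to E\otimes A\oplus A\otimes E.
\]
Extend them to $G\otimes G$ by letting $\ii{-,-}$ vanish when either argument
is in $A$, and setting
\[
\cc{e,a}=\ii{e,\partial a},\qquad\cc{a,e}=-\ii{\partial a,e},\qquad
\cc{a,b}=0.
\]
For $x\otimes y$ in $E\otimes A$ or in $A\otimes E$, define
\begin{equation}\label{eq:ext}
\begin{gathered}
\cc{e,x\otimes y}_L=\cc{e,x}\otimes y,\qquad
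\cc{e,x\otimes y}_R=x\otimes\cc{e,y},\\
\ii{e,x\otimes y}_L=\ii{e,x}\otimes y,\qquad
\ii{e,x\otimes y}_R=x\otimes\ii{e,y},\\
\cc{x\otimes y,g}_L=\cc{x,g}\otimes_1y+\ii{x,g}\otimes_1\partial y,\qquad
\ii{x\otimes y,g}_L=\ii{x,g}\otimes_1y.
\end{gathered}
\end{equation}
The term containing $\partial y$ is zero when $x\in A$. These are the
conventions of~\cite[\S\S3.4, 6]{AFH23}.

\begin{definition}[{\cite[Definition~6.2]{AFH23}}]
These data form a \emph{double Courant--Dorfman algebra} if
\begin{subequations}\label{eq:CD}
\begin{align}
\ii{e,f}&=\ii{f,e}^\sigma,\label{eq:sym}\\
\ii{e,afb}&=a\ii{e,f}b,\label{eq:lin}\\
\cc{e,f}+\cc{f,e}^\sigma&=\partial\ii{e,f},\label{eq:skew}\\
\cc{\partial a,e}&=0,\label{eq:d1}\\
\ii{\partial a,\partial b}&=0,\label{eq:d2}\\
\cc{e,fa}&=\cc{e,f}a+f\ii{e,\partial a},\label{eq:l1}\\
\cc{e,af}&=a\cc{e,f}+\ii{e,\partial a}f,\label{eq:l2}\\
\cc{e,\cc{f,g}}_L&=\cc{f,\cc{e,g}}_R+\cc{\cc{e,f},g}_L,\label{eq:j0}\\
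\ii{e,\partial\ii{f,g}}_L&=\ii{f,\cc{e,g}}_R+\ii{\cc{e,f},g}_L.\label{eq:j1}
\end{align}
\end{subequations}
\end{definition}

The first two axioms say that $\ii{-,-}$ is a symmetric pairing; they imply
the remaining requirement on a pairing, $\ii{aeb,f}=a*\ii{e,f}*b$.

The next two lemmas translate the axioms, and serve for both directions of the
theorem. In them, $\V$ is any graded differential algebra with
$(\V_0,\V_1,\partial)=(A,E,\partial)$, and
\begin{equation}\label{eq:beta}
\beta(x,y)=\cc{x,y}+\lambda\ii{x,y}\in\DD\qquad(x,y\in G).
\end{equation}

\begin{lemma}\label{lem:linear}
The axioms \eqref{eq:sym}--\eqref{eq:l2} hold if and only if
$\beta(x,y)=-\beta(y,x)^\dagger$ and $\beta(x,-)$ is a truncated
$D$-derivation, for all $x,y\in G$.
\end{lemma}

\begin{proof}
Since $-\beta(f,e)^\dagger=-\cc{f,e}^\sigma+(\lambda+\partial)\ii{f,e}^\sigma$,
skew-adjointness on $E\times E$ amounts to \eqref{eq:sym} and~\eqref{eq:skew}.
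When an argument is in $A$, it follows from~\eqref{eq:sym}. Assume
skew-adjointness from now on.

The condition $\beta(x,\partial a)=D\circ\beta(x,a)$ is equivalent to its
adjoint, $\beta(\partial a,x)=-\lambda\beta(a,x)$. This is \eqref{eq:d1} for
$x=e$, and \eqref{eq:d2} for $x=b$.

In the Leibniz rules for $\beta(e,fa)$ and $\beta(e,af)$, the constant terms
are \eqref{eq:l1} and~\eqref{eq:l2}, and the coefficients of $\lambda$
are~\eqref{eq:lin}. The other Leibniz rules follow from~\eqref{eq:lin}: on $A$
the map $\beta(e,-)$ is the derivation $\ii{e,\partial-}$, while $\beta(a,-)$
is zero on $A$ and is the bimodule map $-\ii{\partial a,-}$ on $E$.
\end{proof}

\begin{lemma}\label{lem:jacobi}
Suppose that $\V$ has a skewsymmetric double $\lambda$-bracket of weight $-1$
that restricts to $\beta$ on $G\otimes G$. Then $J(E,E,E)=0$ if and only if
\eqref{eq:j0} and~\eqref{eq:j1} hold.
\end{lemma}

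\begin{proof}
By \eqref{eq:ext} and~\eqref{eq:beta}, the three terms of $J(e,f,g)$ at
$\lambda=0$ are
\begin{gather*}
\cc{e,\cc{f,g}}_L+\mu\ii{e,\partial\ii{f,g}}_L,\\
\cc{f,\cc{e,g}}_R+\mu\ii{f,\cc{e,g}}_R,\qquad
\cc{\cc{e,f},g}_L+\mu\ii{\cc{e,f},g}_L.
\end{gather*}
So \eqref{eq:j0} and~\eqref{eq:j1} say precisely that $J(e,f,g)$ vanishes at
$\lambda=0$ for all $e,f,g$. Suppose that it does. As $J(e,f,g)$ has weight
$1$, it equals $\lambda K(e,f,g)$ with $K(e,f,g)\in A^{\otimes3}$. By
Lemma~\ref{lem:J}(ii),
\[
\lambda K(e,f,g)=\rho\big(\lambda K(f,g,e)\big)=\mu\,\tau K(f,g,e),
\]
and hence $K=0$.
\end{proof}

\section{The equivalence theorem}

\begin{theorem}[{\cite[Theorem~8.1]{AFH23}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] If $\V$ is a graded double PVA of degree $-1$, then
\eqref{eq:main} makes $(\V_0,\V_1,\partial)$ a double Courant--Dorfman
algebra.
\item[\textup{(ii)}] If $(A,E,\ii{-,-},\partial,\cc{-,-})$ is a double
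Courant--Dorfman algebra, then $\V(A,E,\partial)$ has exactly one structure of
graded double PVA of degree $-1$ satisfying~\eqref{eq:main}.
\end{enumerate}
These constructions are mutually inverse bijections between double
Courant--Dorfman algebras and graded double PVAs of degree $-1$ that are
freely generated in weights $0$ and~$1$.
\end{theorem}

\subsection{From double PVAs to double Courant--Dorfman algebras}
\label{sub:forward}
Let $\V$ be as in (i), and put $A=\V_0$ and $E=\V_1$. For reasons of weight,
$\db{e_\lambda f}$ has the form~\eqref{eq:main}, the brackets
$\db{e_\lambda a}$ and $\db{a_\lambda e}$ lie in $A\otimes A$, and
$\db{a_\lambda b}=0$. The coefficients of $\lambda$ in \eqref{eq:Bd2}
and~\eqref{eq:Bd1} give
\[
\db{e_\lambda a}=\ii{e,\partial a},\qquad\db{a_\lambda e}=-\ii{\partial a,e}.
\]
Thus the bracket restricts to $\beta$ on $G\otimes G$, and all the
axioms~\eqref{eq:CD} follow from Lemmas~\ref{lem:adj}, \ref{lem:linear}
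and~\ref{lem:jacobi}. This proves (i).

\subsection{From double Courant--Dorfman algebras to double PVAs}
Given a double Courant--Dorfman algebra, let $\V=\V(A,E,\partial)$. By
Lemma~\ref{lem:free}, $\V_0=A$ and $\V_1=E$.

We first construct the bracket. Consider the free left $\DD$-module
$F=\DD\otimes G$, and write $\bar x=1\otimes x$. Let $N\subset F$ be the
submodule generated by the elements
\[
\overline{xy}-x\,\bar y-\bar x\,y\quad(x\in A\text{ or }y\in A),\qquad
\overline{\partial a}-D\bar a.
\]
Define a form $h\colon F\times F\to\DD$ by
\[
h(P\bar x,Q\bar y)=Q\circ\beta(x,y)\circ P^\dagger.
\]
It is $\DD$-linear in its second argument. By Lemma~\ref{lem:linear}, it
satisfies $h(m,n)=-h(n,m)^\dagger$ and $h(\bar x,N)=0$ for all $x\in G$. Hence
$h(F,N)=0$ and, taking adjoints, $h(N,F)=0$. So $h$ descends to $F/N$. The map
$x\mapsto\bar x$ is a truncated $D$-derivation into $F/N$, and
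Lemma~\ref{lem:free} extends it to a $D$-derivation $d\colon\V\to F/N$. We set
\[
\db{u_\lambda v}=h(du,dv)\qquad(u,v\in\V).
\]
By Lemma~\ref{lem:adj}, this is a skewsymmetric double $\lambda$-bracket, and
it restricts to $\beta$ on $G\otimes G$. It has weight $-1$, because $\beta$
does, $G$ generates $\V$, and the rules \eqref{eq:Bd2}--\eqref{eq:Bl1} are
homogeneous.

We now show that $J=0$. Suppose that $J(u,v,E)=0$ for some $u,v\in\V$. By
Lemma~\ref{lem:J}(i),
\[
(\lambda+\mu+\partial)\,J(u,v,a)=J(u,v,\partial a)=0.
\]
The operator $\lambda+\mu+\partial$ is injective, as it raises the degree in
$\lambda$. So the $D$-derivation $J(u,v,-)$ vanishes on $G$, and therefore on
$\V$. In other words, in a vanishing statement for $J$, we may replace $E$ by
$\V$ in the third argument. By Lemma~\ref{lem:J}(ii), we may do the same in
any argument. Lemma~\ref{lem:jacobi} gives $J(E,E,E)=0$, and three such
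replacements give $J(\V,\V,\V)=0$.

Finally, any double PVA structure as in (ii) restricts to $\beta$ on
$G\otimes G$, by \S\ref{sub:forward}, and is then determined by
\eqref{eq:Bd2}--\eqref{eq:Bl1}. This proves (ii). Applying (ii) and then (i)
returns the original double Courant--Dorfman algebra, by Lemma~\ref{lem:free}
and~\eqref{eq:main}. Applying (i) and then (ii) to a freely generated double
PVA returns the same differential algebra by definition, and the same bracket
by uniqueness. The proof of Theorem~\ref{thm:main} is complete.\qed

\begin{remark}
The correspondence also respects morphisms. Let $\mathcal W$ be any graded
double PVA of degree $-1$. A morphism of triples
$(A,E,\partial)\to(\mathcal W_0,\mathcal W_1,\partial)$ that preserves
$\ii{-,-}$ and $\cc{-,-}$ extends uniquely to a morphism of graded
differential algebras $\V(A,E,\partial)\to\mathcal W$. The extension preserves
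the brackets on $G\otimes G$, and hence everywhere, by
\eqref{eq:Bd2}--\eqref{eq:Bl1}. So construction (ii) is a fully faithful left
adjoint of construction (i).
\end{remark}

\end{document}
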